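\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\sgn}{sgn}


\title{A note on balanced graph splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every graph can be split into two parts so that each vertex has at least half of its neighbors in the other part. A conjecture of Bollob\'as and Scott from 2002, in the weakened form due to Ji, Ma, Yan and Yu, predicts that the two parts can be given equal size at the price of a bounded loss at every vertex. The corresponding statement for neighbors in the same part would be a balanced version of Stiebitz's splitting theorem.

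We disprove both statements in two strong senses. If the parts must have equal size, then no loss of order $o(d)$ at the vertices of degree $d$ suffices. If the loss must be bounded, then one cannot even guarantee that each part contains one percent of the vertices. On the positive side, a topological argument shows that a loss of the order of the square root of the average degree always allows nearly equal parts.
\end{abstract}

\maketitle

\section{Introduction}
\emph{Graph splitting} asks how much of its degree each vertex can keep when a graph is cut into parts. The founding results, due to Lov\'asz~\cite{lovasz}, Thomassen~\cite{thomassen} and Stiebitz~\cite{stiebitz}, give no control over the sizes of the parts. In directed graphs, sizes are known to be a real obstacle. Steiner~\cite{steiner} and Chen and Wang~\cite{chenwang} constructed digraphs in which no half of the vertices retains half of the minimum out-degree, up to any additive constant, and this rules out the direct analogue of Stiebitz's theorem. Its qualitative analogue, proposed by Stiebitz and by Alon~\cite{alon}, was reduced to a single case by Christoph, Petrova and Steiner~\cite{cps}. We do not resolve that directed problem here. Instead, we show that controlling the sizes has an unbounded cost already in undirected graphs.

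Given a function $\ell$, possibly constant, call a partition $V(G)=A\sqcup B$ \emph{$\ell$-internal} if every vertex $v$ has at least $d(v)/2-\ell(d(v))$ neighbors in its own part. Call it \emph{$\ell$-external} if every vertex has at least this many neighbors in the other part. We refer to $\ell$ as the \emph{loss}. A \emph{bisection} is a partition whose parts differ in size by at most one.

\paragraph{\textbf{Neighbors in the other part.}} Every maximum cut is $0$-external. In 2002, Bollob\'as and Scott~\cite{bollobasscott} conjectured that every graph has a $\frac12$-external bisection. Ji, Ma, Yan and Yu~\cite{jmyy} found counterexamples. They suggested that these reflect only a rounding issue, and conjectured that every graph has a $c$-external bisection for some absolute constant $c$.

\paragraph{\textbf{Neighbors in the same part.}} Stiebitz's theorem implies that every graph on at least two vertices has a $1$-internal partition into non-empty parts. Ban and Linial~\cite{banlinial} raised the question of prescribing the part sizes. For dense random graphs, bisections without any loss were found for almost all vertices by Ferber, Kwan, Narayanan, Sah and Sawhney~\cite{fknss}, and for all vertices by Minzer, Sah and Sawhney~\cite{mss}.

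For arbitrary graphs, the strongest result we know of is due to Ma and Wu~\cite{mawu}. It gives a bisection in which every vertex $v$ has at least $(\frac14-o(1))d(v)$ neighbors in its own part, and another with the same bound for the other part. Here $o(1)$ tends to zero with $1/d(v)$. Random partitions suggest that $\frac14$ should be $\frac12$, which leads to the following central problem.

\begin{problem}\label{prob:main}
Is there a constant $\ell$, or at least a function $\ell(d)=o(d)$, such that every graph has an $\ell$-external bisection? Is there one such that every graph has an $\ell$-internal bisection?
\end{problem}

\paragraph{\textbf{Our results.}} We answer every version of Problem~\ref{prob:main} in the negative. In particular, the conjecture of Ji, Ma, Yan and Yu is false, and the theorem of Ma and Wu does not hold with $\frac12$ in place of $\frac14$. For a constant loss the failure is drastic, as all admissible partitions can be lopsided.

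\begin{theorem}\label{thm:main}
\
\begin{enumerate}[label=(\arabic*)]
\item\label{main_1} For every function $\ell(d)=o(d)$ there are bipartite graphs of arbitrarily large minimum degree that have neither an $\ell$-internal nor an $\ell$-external bisection.
\item\label{main_2} For all $c>0$ and $0<\eta<1$ there are bipartite graphs $G$ of arbitrarily large minimum degree such that every $c$-internal and every $c$-external partition of $G$ has a part with more than $(1-\eta)|V(G)|$ vertices.
\end{enumerate}
\end{theorem}

Our second theorem limits how far \ref{main_2} can be pushed, with no assumption on the minimum or maximum degree.

\begin{theorem}\label{thm:positive}
For every integer $k\ge1$, every graph with $m$ edges has a $2k$-internal partition and a $2k$-external partition, in each of which the sizes of the parts differ by at most $m/k^2+k$.
\end{theorem}

Thus, in a graph with $n$ vertices and average degree $\bar d$, a loss of $O(1+\sqrt{\bar d/\eta})$ suffices for part sizes differing by at most $\eta n$, provided $n$ is large in terms of $\eta$. For exact bisections, in contrast, the worst-case loss is linear in $\bar d$. The lower bound comes from Lemma~\ref{lem:exact} below, whose graphs have $\bar d<6p$ and, for large $\Delta$, need a loss of at least $p/2$. For the upper bound, take a bisection with the fewest (or the most) crossing edges. Swapping a vertex with a vertex of least degree in the other part cannot improve it, so the loss is at most $\frac32\bar d+1$.

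We leave open whether, for each fixed $\varepsilon>0$, every graph has bisections with loss $\varepsilon d+C_\varepsilon$.

\section{Proof of Theorem~\ref{thm:main}}

We identify a partition with a map $\sigma\colon V(G)\to\{-1,1\}$. We write $\sigma(X)=\sum_{v\in X}\sigma(v)$ and $s(v)=\sigma(N(v))$. Then $v$ has $\frac12(d(v)+\sigma(v)s(v))$ neighbors in its own part. Hence $\sigma$ is $\ell$-internal if and only if
\begin{equation}\label{eq:internal}
\sigma(v)s(v)\ge-2\ell(d(v))\qquad\text{for all }v.
\end{equation}
Both of our constructions are bipartite, with a small side $H$ and a large side $L$. Reversing $\sigma$ on $H$ exchanges internal and external partitions and does not affect $L$. It will therefore be enough to show that every internal partition splits $L$ unevenly.

For \ref{main_1} we use a theorem of Erd\H{o}s and Hajnal~\cite{erdoshajnal}. It implies that for every $r\ge2$ there is a finite $r$-uniform hypergraph in which any two edges share at most one vertex, and in which every $2$-coloring of the vertices has a monochromatic edge.

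\begin{lemma}\label{lem:exact}
For every integer $p\ge2$ there is $\delta>0$ such that for every $\Delta$ there is a bipartite graph with sides $L$ and $H$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item The vertices of $L$ have degree $3p$, and those of $H$ have degree at least $\Delta$.
\item\label{exact_2} Suppose that in the partition $\sigma$ every vertex of $L$ has more than $p$ neighbors in its own part, and every $v\in H$ has at least $(\frac12-\delta)d(v)$ neighbors in its own part. Then $|\sigma(L)|\ge|H|+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $2p$-uniform hypergraph as above, without isolated vertices, with vertex set $W$ and edges $e_1,\dots,e_q$. For each $i$, let $P_i$ be a set of $p$ new vertices, and let $S_i=e_i\cup P_i$. Put
$$H=W\cup P_1\cup\dots\cup P_q,\qquad h=|H|=|W|+qp,\qquad a=8p+9,\qquad\delta=\frac{a}{16h\,(a+a^2+\dots+a^q)}.$$
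Choose an integer $N\ge\max\{\Delta,h+2\}$. The side $L$ consists of disjoint sets $L_1,\dots,L_q$ with $|L_i|=a^iN$, and every vertex of $L_i$ has neighborhood $S_i$. This gives (i).

Let $\sigma$ be as in \ref{exact_2}, and set $\xi=4\delta|L|=|L_1|/(4h)$. Every $v\in H$ satisfies $\sigma(v)s(v)\ge-2\delta d(v)\ge-\xi/2$, and therefore
\begin{equation}\label{eq:aligned}
\sigma(v)s(v)\ge|s(v)|-\xi.
\end{equation}
Write $y_i=\sigma(L_i)$. Then $s(v)=\sum_{i\,:\,v\in S_i}y_i$ for all $v\in H$.

Call an index $i$ \emph{mixed} if each part contains more than $p$ vertices of $S_i$. In this case $|\sigma(S_i)|\le p-2$. If $i$ is not mixed, then one of the parts contains at most $p$ vertices of $S_i$. That part contains no vertex of $L_i$, so $|y_i|=|L_i|$.

Some edge $e_i$ lies entirely in one part, and its index is not mixed. Let $j$ be the largest index that is not mixed, and put
$$Y_<=\sum_{i<j}|y_i|\le\frac{|L_j|}{a-1},\qquad Y_>=\sum_{i>j}|y_i|.$$
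The sets $L_i$ with $i>j$ are much larger than $L_j$. The next claim shows that they are nevertheless split too evenly to compensate for it.

\begin{claim}\label{cl:even}
$Y_>\le(2p+1)Y_<+h\xi$.
\end{claim}

\begin{proof}
Let $i>j$. Each $v\in P_i$ has $s(v)=y_i$, so \eqref{eq:aligned} gives $\sigma(P_i)y_i\ge p|y_i|-p\xi$. As $i$ is mixed,
$$\sigma(e_i)y_i=\sigma(S_i)y_i-\sigma(P_i)y_i\le(p-2)|y_i|-p|y_i|+p\xi=-2|y_i|+p\xi.$$
Using $\sigma(e_i)y_i\le2p|y_i|$ for $i\le j$, we obtain
$$\sum_{v\in W}\sigma(v)s(v)=\sum_{i=1}^q\sigma(e_i)y_i\le2p|L_j|+2pY_<-2Y_>+qp\xi.$$
On the other hand, every edge other than $e_j$ meets $e_j$ in at most one vertex. Together with \eqref{eq:aligned}, this yields
$$\sum_{v\in W}\sigma(v)s(v)\ge\sum_{v\in e_j}|s(v)|-|W|\xi\ge2p|L_j|-Y_<-Y_>-|W|\xi.$$
Comparing the two estimates proves the claim.
\end{proof}

By Claim~\ref{cl:even} and the choice of $a$ and $\xi$,
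$$|\sigma(L)|\ge|L_j|-Y_<-Y_>\ge|L_j|-\frac{2p+2}{a-1}|L_j|-\frac{|L_1|}{4}\ge\frac{|L_j|}{2}\ge N\ge h+2.$$
This proves \ref{exact_2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main_1}]
Let $p$ be any integer large enough that $\ell(3p)<p/2$, and let $\delta$ be given by Lemma~\ref{lem:exact}. Choose $\Delta\ge3p$ such that $\ell(d)\le\delta d$ for all $d\ge\Delta$. The graph from the lemma has minimum degree $3p$. Each of its $\ell$-internal partitions satisfies the hypothesis of \ref{exact_2}, so $|\sigma(L)|\ge|H|+2$. By reversing $\sigma$ on $H$, the same holds for each $\ell$-external partition. In both cases $|\sigma(L\cup H)|\ge2$, so $\sigma$ is not a bisection.
\end{proof}

We turn to \ref{main_2}. The first item of the next lemma is the classical discrepancy bound for Hadamard matrices, see~\cite{spencer}. In our graph it will prevent all vertices from having nearly balanced neighborhoods. The second item shows that a single linear function then detects the imbalance.

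\begin{lemma}\label{lem:matrix}
For every $c>0$ there exist an invertible matrix $M\in\{0,1\}^{r\times r}$, numbers $w_1,\dots,w_r\in(1,2)$ and $\gamma>0$, and positive rationals $\omega_1,\dots,\omega_r$ with sum $1$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{mat_1} $\|Mz\|_\infty>2c$ for every vector $z$ whose entries are odd integers.
\item\label{mat_2} Let $b,y\in[-1,1]^r$ with $\|y\|_\infty=1$, and put $\varphi_j=\sum_iw_iy_iM_{ij}$. Suppose that $y_i=\sgn(Mb)_i$ whenever $(Mb)_i\ne0$, and that $b_j=\sgn\varphi_j$ whenever $\varphi_j\ne0$. Then $|\langle\omega,b\rangle|\ge\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r>36c^2$ be a power of two, and let $Q$ be an $r\times r$ Hadamard matrix whose first row consists of ones. Obtain $M$ from $Q$ by replacing every $-1$ by $0$. For all $z\in\mathbb R^r$ we have $(Qz)_i=2(Mz)_i-(Mz)_1$, and hence
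$$\|z\|_2=\frac{\|Qz\|_2}{\sqrt r}\le\|Qz\|_\infty\le3\|Mz\|_\infty.$$
This shows that $M$ is invertible. It also gives \ref{mat_1}, since a vector of odd integers has $\|z\|_2\ge\sqrt r>6c$.

Choose $w_1,\dots,w_r\in(1,2)$ linearly independent over $\mathbb Q$. Call a pair $(b,y)$ satisfying the hypotheses of \ref{mat_2} an \emph{equilibrium}. In an equilibrium $y\ne0$, so $\varphi\ne0$ because $M$ is invertible, and so $b\ne0$.

We show next that $b$ is determined by the signs, in $\{-1,0,1\}$, of the entries of $Mb$ and $\varphi$. Suppose that two equilibria $(b,y)$ and $(b',y')$ have the same signs and that $b\ne b'$. Then $z=b-b'$ is a non-zero solution of the equations
$$z_j=0\quad\text{for all $j$ with }\varphi_j\ne0,\qquad(Mz)_i=0\quad\text{for all $i$ with }(Mb)_i=0.$$
These equations have integer coefficients, so they also have a non-zero rational solution $z$. For this solution,
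$$0=\langle\varphi,z\rangle=\sum_iw_iy_i(Mz)_i.$$
Whenever $(Mz)_i\ne0$ we have $(Mb)_i\ne0$ and thus $y_i=\pm1$. There is at least one such $i$, as $M$ is invertible. This contradicts the linear independence of the $w_i$.

Consequently, only finitely many vectors $b$ occur in equilibria, and all of them are non-zero. Choose a positive rational vector $\omega$ with sum $1$ that is orthogonal to none of them. Then \ref{mat_2} holds for a sufficiently small $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main_2}]
Take $M,w,\omega,\gamma$ from Lemma~\ref{lem:matrix}, and fix an integer $\Lambda\ge6r/\eta$. Let $D$ be an arbitrarily large integer such that all the numbers $\omega_jD$ are integers, $\gamma D>4c$, and $16/(\gamma^2D)\le\eta/2$.

For every odd $t\ge D$ we define a bipartite graph $G_t$. Its side $H$ consists of disjoint sets $V_1,\dots,V_r$ of size $t$. Let $\mathcal S$ be the family of all subsets of $H$ that have exactly $\omega_jD$ vertices in $V_j$ for every $j$. Let $N\ge t$ be a multiple of $|\mathcal S|$. The side $L$ consists of the following disjoint sets.
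\begin{itemize}
\item For $1\le i\le r$, a set $L_i$ of $\lfloor w_iN\rfloor$ vertices. The neighborhood of each of them is the union of the sets $V_j$ with $M_{ij}=1$.
\item A set $L_0$ of $\Lambda N$ vertices. Every member of $\mathcal S$ is the neighborhood of exactly $\Lambda N/|\mathcal S|$ of them.
\end{itemize}
As $M$ has no zero row or column, $G_t$ has minimum degree at least $D$. The set $L_0$ contains most of the vertices, since
\begin{equation}\label{eq:most}
\frac{|L_0|}{|V(G_t)|}\ge\frac{\Lambda}{\Lambda+3r}>1-\frac\eta2.
\end{equation}
However, every vertex of $H$ has at most $\Lambda ND/t$ neighbors in $L_0$, which is $o(N)$ as $t\to\infty$.

\begin{claim}\label{cl:lopsided}
If $t$ is sufficiently large, then every $c$-internal partition of $G_t$ has a part containing at least $(1-\eta/2)|L_0|$ vertices of $L_0$.
\end{claim}

\begin{proof}
Suppose that for infinitely many $t$ there is a $c$-internal partition $\sigma=\sigma_t$ for which this fails. After passing to a subsequence, the limits
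$$b_j=\lim\frac{\sigma(V_j)}{t},\qquad y_i=\lim\frac{\sigma(L_i)}{|L_i|}\qquad(1\le i,j\le r)$$
exist. We check that $(b,y)$ satisfies the hypotheses of Lemma~\ref{lem:matrix}\,\ref{mat_2}. Note that by \eqref{eq:internal}, every vertex $v$ with $|s(v)|>2c$ has $\sigma(v)=\sgn s(v)$.

Put $z=(\sigma(V_1),\dots,\sigma(V_r))$. For $1\le i\le r$, every $u\in L_i$ has $s(u)=(Mz)_i$. The entries of $z$ are odd, so by Lemma~\ref{lem:matrix}\,\ref{mat_1} one of the sets $L_1,\dots,L_r$ lies entirely in one part. This holds for each $t$, and hence $\|y\|_\infty=1$. Next, $(Mz)_i=t((Mb)_i+o(1))$, so $y_i=\sgn(Mb)_i$ whenever $(Mb)_i\ne0$. Finally, $s(v)=N(\varphi_j+o(1))$ uniformly over $v\in V_j$, so $b_j=\sgn\varphi_j$ whenever $\varphi_j\ne0$.

It follows that $|\langle\omega,b\rangle|\ge\gamma$, and by symmetry we may assume $\langle\omega,b\rangle\ge\gamma$. Let $S$ be a uniformly random member of $\mathcal S$. Then $\sigma(S)$ has mean $D\langle\omega,z\rangle/t$, which is at least $3\gamma D/4$ for large $t$. Its variance is at most $D$, because $S$ consists of independent samples without replacement from the sets $V_j$. By Chebyshev's inequality,
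$$\Pr\left[\sigma(S)\le\gamma D/2\right]\le\frac{16}{\gamma^2D}\le\frac\eta2.$$
So at least $(1-\eta/2)|L_0|$ vertices $u\in L_0$ have $s(u)>\gamma D/2>2c$. All of them have $\sigma(u)=1$, a contradiction.
\end{proof}

By reversing $\sigma$ on $H$, Claim~\ref{cl:lopsided} also holds for $c$-external partitions. In both cases, \eqref{eq:most} shows that one part has more than $(1-\eta/2)^2|V(G_t)|>(1-\eta)|V(G_t)|$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:positive}}

Local search finds a partition with small loss, but it may destroy the balance on the way. We therefore run it on a whole $k$-dimensional symmetric family of partitions, and give up one dimension each time the balance has to be restored. This is a discrete form of the min-max method of Lusternik and Schnirelmann. The chains that represent the family are familiar from homological proofs of the Borsuk--Ulam theorem, see~\cite{matousek}.

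Let $G$ have vertex set $V$ with $|V|=n$. We may assume $n\ge k+2$, since otherwise any bisection works. For the internal statement, let $f(\sigma)$ be the number of edges between the parts. For the external statement, let it be the number of edges inside the parts. In both cases $0\le f\le m$ and $f(-\sigma)=f(\sigma)$.

Write $\sigma^v$ for the partition obtained by moving $v$ to the other part, and define the \emph{gain} $g_v(\sigma)=f(\sigma)-f(\sigma^v)$. A partition has loss at most $2k$ precisely when all its gains are at most $4k$. Moving a vertex other than $v$ changes $g_v$ by at most $2$.

We view partitions as corners of the cube $[-1,1]^V$. A \emph{chain} is a formal sum modulo $2$ of faces of the cube. Let $\partial$ be the boundary operator and $\nu$ the antipodal map. A \emph{tower of height $r$} is a sequence of chains $c_0,\dots,c_r$, where $c_i$ has dimension $i$, such that $c_0$ consists of an odd number of corners and
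$$\partial c_i=c_{i-1}+\nu c_{i-1}\qquad\text{for }1\le i\le r.$$
The \emph{corners of the tower} are the corners of the faces occurring in it. Its \emph{level} is the largest value of $f$ on these corners, and it is \emph{balanced} if all its corners $\sigma$ satisfy $|\sigma(V)|\le k$.

A tower of height $k$ exists. Indeed, start with a single corner $c_0$. At each step $c_{i-1}+\nu c_{i-1}$ is a reduced cycle, and hence a boundary, because the cube is contractible.

\begin{lemma}\label{lem:cut}
If there is a tower of height $r$ and level at most $t$, where $1\le r\le k$, then there is a balanced tower of height $r-1$ and level at most $t$.
\end{lemma}

\begin{proof}
The center of a proper face $F$ is a non-zero vector in $\{-1,0,1\}^V$. Let $\mu(F)$ be the sum of its coordinates, and fix an order of $V$. Call $F$ \emph{positive} if $\mu(F)>0$, or if $\mu(F)=0$ and the first non-zero coordinate of the center is $1$. Otherwise call $F$ \emph{negative}. Exactly one of $F$ and $\nu F$ is positive.

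Let $\pi$ be the linear map that deletes the negative faces of a chain, and put $\tau=\partial\pi+\pi\partial$. Then $\tau F$ is the sum of those facets of $F$ whose sign differs from that of $F$. This description shows that $\tau\nu=\nu\tau$. We also have $\partial\tau=\partial\pi\partial=\tau\partial$. Thus the chains $c_i'=\tau c_{i+1}$, for $0\le i\le r-1$, satisfy the boundary relations of a tower. Furthermore,
$$c_0'=\partial\pi c_1+\pi(c_0+\nu c_0).$$
The first summand has an even number of corners, and the number of corners in the second has the same parity as in $c_0$. So $c_0',\dots,c_{r-1}'$ is a tower, and it has no new corners.

If $F'$ is a facet of $F$, then $\mu(F')$ and $\mu(F)$ are consecutive integers. If the two faces have different signs, then one of these integers is zero, and so $|\mu(F')|\le1$. As $F'$ has dimension at most $k-1$, each of its corners satisfies $|\sigma(V)|\le k$. Hence the new tower is balanced.
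\end{proof}

\begin{lemma}\label{lem:push}
Let $\beta>k$, and suppose that every partition $\sigma$ with $|\sigma(V)|<\beta$ has a vertex $v$ with $g_v(\sigma)>4k$. If there is a balanced tower of height $r\le k$ and level at most $t$, then there is a tower of height $r$ and level at most $t-k(\beta-k)$.
\end{lemma}

\begin{proof}
We modify the tower step by step, maintaining that each of its corners $\rho$ satisfies
\begin{equation}\label{eq:invariant}
f(\rho)+k|\rho(V)|\le t+k^2.
\end{equation}
This holds initially because the tower is balanced. Suppose that the current level exceeds $t-k(\beta-k)$, and let $\sigma$ be a corner at which it is attained. By \eqref{eq:invariant} we have $|\sigma(V)|<\beta$. So there is a vertex $v$ with $g_v(\sigma)=g_v(-\sigma)>4k$.

Define a linear map $P$ on the faces of dimension at most $k$ as follows. If $F$ contains $\sigma$ or $-\sigma$, and the coordinate $v$ is constant on $F$, then $PF$ is the face obtained from $F$ by letting this coordinate vary. Otherwise $PF=0$. Since $n\ge k+2$, no face of dimension at most $k+1$ contains both $\sigma$ and $-\sigma$. The map
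$$\psi=\mathrm{id}+\partial P+P\partial$$
commutes with $\partial$ and $\nu$, and it preserves the parity of a $0$-dimensional chain. It therefore sends our tower to a tower of the same height. We compute it on a face $F$.
\begin{itemize}
\item If $F$ contains neither $\sigma$ nor $-\sigma$, then $\psi F=F$.
\item Suppose that $F$ contains $\sigma$ and that the coordinate $v$ varies on $F$. Then $PF=0$ and $P\partial F=F$, so $\psi F=0$.
\item Suppose that $F$ contains $\sigma$ and that the coordinate $v$ is constant on $F$. Then $F+P\partial F$ is the sum of the facets of $PF$ that contain $\sigma$. So $\psi F$ is the sum of the facets of $PF$ that avoid $\sigma$.
\end{itemize}
The faces containing $-\sigma$ behave symmetrically. Thus neither $\sigma$ nor $-\sigma$ is a corner of the new tower. Every new corner has the form $\rho^v$, where $\rho$ is an old corner that agrees with $\sigma$, or with $-\sigma$, at $v$ and differs from it in at most $k$ coordinates. For such a corner $g_v(\rho)>4k-2k=2k$. This gives
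$$f(\rho^v)<f(\rho)\le f(\sigma)\qquad\text{and}\qquad f(\rho^v)+k|\rho^v(V)|<f(\rho)-2k+k|\rho(V)|+2k,$$
so \eqref{eq:invariant} is maintained. Each step removes a corner of maximum value and adds only corners of smaller value. The process therefore ends, and it does so with a tower of the required level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that the required partition does not exist. Then the hypothesis of Lemma~\ref{lem:push} holds with $\beta=\lfloor m/k^2+k\rfloor+1$. Start with a tower of height $k$, whose level is at most $m$. Applying Lemma~\ref{lem:cut} and then Lemma~\ref{lem:push} lowers the height by one and the bound on the level by $k(\beta-k)$. After $k$ such rounds we have a tower of height $0$ and level at most
$$m-k^2(\beta-k)<0.$$
This is impossible, since every tower has a corner and $f$ is non-negative.
\end{proof}

\end{document}
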